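# The Pinsker bound of inner product kernel regression for all sample sizes and noise levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax risk of inner product kernel regression on the sphere $\mathbb S^d$ in large dimensions, uniformly in the sample size, the kernel, the source condition and the noise level. Lu, Ding, Zhang and Lin showed that this risk is asymptotic to Pinsker's bound when $n\sim\alpha d^\gamma$ and all other parameters are fixed. We show that in general it is described by the solution of $\mathcal M=\mathcal D((\sigma^2+\mathcal M)/n)$, where $\mathcal D$ is Pinsker's function, up to a factor $1+o(1)$ in the risk and in $n$. No relation between $n$ and $d$ is needed, and $\sigma=0$ is allowed. In particular, Pinsker's bound holds at fixed noise however fast $n$ grows, while new constants appear at small noise.

## 1 Introduction

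Suppose that $z_j=\theta_j+\sqrt\tau\,\xi_j$ is observed, where the $\xi_j$ are independent standard normal variables and $\theta$ lies in an ellipsoid. Pinsker [1] computed the smallest worst-case risk $\mathcal D(\tau)$ of a linear filter, and proved that nonlinear estimators do no better asymptotically. Nussbaum [2] obtained the same value, with $\tau=\sigma^2/n$, for Sobolev regression on an interval.

Lu, Ding, Zhang and Lin [3] brought this theory to large dimensions. They considered a ball of radius $\sqrt R$ in the interpolation space $[\mathcal H]^s$ of an inner product kernel on $\mathbb S^d$. Their Theorem 3.1 states that the minimax risk $\mathcal R$ satisfies
$$\mathcal R\sim\mathcal D(\sigma^2/n)\sim\mathcal C^\star d^{-\zeta},$$
with explicit $\mathcal C^\star$ and $\zeta$. It requires $n\sim\alpha d^\gamma$, a fixed kernel whose leading Taylor coefficients are positive, and fixed $s,R,\sigma>0$.

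We remove these restrictions. The formula must then change, since $\mathcal D(0)=0$ although $n$ exact function values do not usually determine the function. Under a random design, the part of the signal that has not been learned acts as extra noise. Let $\mathcal M(n)$ be the largest solution of
$$\mathcal M=\mathcal D\Big(\frac{\sigma^2+\mathcal M}{n}\Big).\tag{1}$$
Theorem 3.1 below states that
$$(1-\delta)\,\mathcal M((1+\delta)n)\le\mathcal R\le(1+\delta)\,\mathcal M((1-\delta)n)$$
as soon as $d$, $n$ and the total signal-to-noise ratio exceed a number that depends on $\delta$ alone.

### 1.1 Related works

**Minimax risk in large dimensions.** The closest result is [3]. Later work treats spectral algorithms along the regularization path [4] and product kernels [5]. It concerns orders of the risk when $n\asymp d^\gamma$. Biau [6] obtains minimax bounds up to constants, at any signal-to-noise ratio, for regression on subsets of fixed cardinality.

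**Deterministic equivalents.** Self-consistent noise levels like the one in (1) are well known for a fixed prior or a fixed ridge estimator. They appear as an approximation to Gaussian process learning curves in [7]. They are proved under concentration assumptions in [8, 9], and on the sphere with polynomial sample sizes in [9, 10, 11]. A minimax theorem needs a relative error that is uniform over the ellipsoid. We also need uniformity in the degree of the harmonics and in the regularization.

**Ellipsoids under random design.** Dicker [12] found the asymptotic minimax risk over Euclidean spheres for Gaussian designs. Pathak, Wainwright and Xiao [13] showed, for any design, that the minimax risk is within a factor $4$ of a supremum of Gaussian Bayes risks. We use their reduction in Lemma D.1. Ayme and Loureiro [14] bound such Bayes risks, including in the noiseless case.

**Least squares.** The standard stability condition for least squares on an $N$-dimensional space is $n\gtrsim N\log N$ [15]. Mourtada [16] needs only $n\gtrsim N$ under a small-ball condition, but for polynomials its constants deteriorate with the degree. Theorem 5.1 bounds the second inverse moment of the Gram matrix when $N\le(1-\delta)n$, for every degree.

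### 1.2 Notations

Integrals over $\mathbb S^d$ are taken with respect to the uniform probability measure $\rho$. We write $\|\cdot\|$ for the $L^2(\rho)$ norm of a function and for the operator norm of a matrix. The Schatten $p$-norm is $\|\cdot\|_{(p)}$. The notation $U\sim V$ means $U/V\to1$.

## 2 Problem setting

We observe $n$ independent copies $(x_i,y_i)$ of
$$y=f_\star(x)+\epsilon,\qquad x\sim\rho,\qquad \mathbb E[\epsilon\mid x]=0,\qquad\mathbb E[\epsilon^2\mid x]\le\sigma^2,$$
where $\sigma\ge0$.

### 2.1 Inner product kernels

**Assumption 1.** The kernel is $\Phi(\langle x,x'\rangle)$, where $\Phi(t)=\sum_{j\ge0}a_jt^j$, $a_j\ge0$ and $0<\sum_ja_j<\infty$.

The coefficients may vanish, and they may depend on $d$ and $n$. Let $\mathbb H_k$ be the space of spherical harmonics of degree $k$, with dimension $N_k$ and orthogonal projection $P_k$. The kernel operator acts on $\mathbb H_k$ as a scalar $\mu_k\ge0$. We have $\sum_kN_k\mu_k=\Phi(1)$ and $\mu_{k+2}\le\mu_k$; for the latter see [3, Appendix B.1].

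### 2.2 The interpolation space

For $s,R>0$ put $b_k=R\mu_k^s$. The ball of radius $\sqrt R$ in $[\mathcal H]^s$ is
$$\mathcal F=\Big\{f:\ \sum_k\|P_kf\|^2/b_k\le1\Big\},$$
where $P_kf=0$ if $b_k=0$. The proof of Theorem 3.1 uses only $b_{k+2}\le b_k$ and $b_k\to0$. The minimax risk is
$$\mathcal R=\inf_{\hat f}\sup\mathbb E\|\hat f-f_\star\|^2 .$$
The infimum is over all estimators. The supremum is over $f_\star\in\mathcal F$ and all noise laws allowed above.

## 3 Main results

For $\kappa>0$ let $\ell_k(\kappa)=(1-\kappa/\sqrt{b_k})_+$, with $\ell_k=0$ if $b_k=0$, and let $\mathcal N(\kappa)=\sum_kN_k\ell_k(\kappa)^2$. Define
$$\mathcal D(\tau)=\inf_{\kappa>0}\{\kappa^2+\tau\mathcal N(\kappa)\},\qquad
\mathcal M(\nu)=\inf_{\kappa>0:\ \mathcal N(\kappa)<\nu}\frac{\kappa^2+\sigma^2\mathcal N(\kappa)/\nu}{1-\mathcal N(\kappa)/\nu}.\tag{2}$$
The Pinsker bound of [3] is $\mathcal D^\star=\mathcal D(\sigma^2/n)$. Lemma 4.1 shows that (2) agrees with (1).

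**Theorem 3.1.** *For every $\delta\in(0,1)$ there is a number $D$, depending only on $\delta$, with the following property. Let Assumption 1 hold, and let $s,R>0$ and $\sigma\ge0$. If*
$$d\ge D,\qquad n\ge D,\qquad n\max_kb_k\ge D\sigma^2,$$
*then*
$$(1-\delta)\,\mathcal M((1+\delta)n)\le\mathcal R\le(1+\delta)\,\mathcal M((1-\delta)n).$$
*The upper bound is achieved by an estimator linear in $(y_i)$, and it does not need the third condition.*

The third condition holds automatically in the setting of [3], and also when $\sigma=0$. Section 4 relates $\mathcal M$ to Gaussian priors, and Section 5 outlines the upper bound. The two bounds are proved in Appendices D and E, and the corollaries in Appendix B.

**The range of Pinsker's bound.** When the risk is at most of the order of the noise variance, the two bounds merge.

**Corollary 3.2.** *Consider any sequence of problems with $d,n\to\infty$ and $0<\sigma^2=o(n\max_kb_k)$.*

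1. *If $\mathcal M(n)=O(\sigma^2)$, then $\mathcal R\sim\mathcal M(n)$.*
2. *If $\mathcal D^\star=o(\sigma^2)$, then $\mathcal R\sim\mathcal D^\star$.*

*In particular, for fixed $\Phi,s,R,\sigma$ with $a_0>0$ and $\sigma>0$, we have $\mathcal R\sim\mathcal D^\star$ as $d,n\to\infty$ at arbitrary relative rates.*

The case $n\sim\alpha d^\gamma$, with the evaluation of $\mathcal D^\star$ in [3, Section 4], is the main theorem of [3].

**Exact constants at small noise.** The theorem also gives new constants in the polynomial regime. Recall that $\mu_k\sim a_kk!\,d^{-k}$ and $N_k\sim d^k/k!$ for a fixed kernel and a fixed $k$ with $a_k>0$ [3, Lemma 4.4].

**Corollary 3.3.** *Let $n\sim\alpha d^\gamma$ with $\alpha,\gamma>0$, and put $m=\lfloor\gamma\rfloor$. Fix $s$, $R$ and $\Phi$, with $a_0,\dots,a_{m+3}>0$. Put $\beta=\lim n/N_m$, which is $\alpha\,m!$ if $\gamma$ is an integer and $\infty$ otherwise. Let $\sigma=\sigma_d\ge0$ be bounded, with $\sigma^2/b_m\to\xi\in[0,\infty]$.*

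1. *If $\xi=\infty$, or if $\xi>0$ and $\beta=\infty$, then $\mathcal R\sim\mathcal D^\star$.*
2. *If $\xi,\beta<\infty$, and either $\xi>0$ or $\beta<1$, then*
$$\mathcal R\sim\frac{b_m}{2}\Big(1-\beta-\xi+\sqrt{(1-\beta-\xi)^2+4\xi}\Big).$$
3. *If $\xi=0$ and $1<\beta\le\infty$, then*
$$\mathcal R\sim\frac{b_{m+1}+\sigma^2N_m/n}{1-1/\beta}.$$

For example, take $\sigma=0$ and $n\sim\alpha d^m$. Then
$$\mathcal R\sim\begin{cases}(1-\alpha m!)\,R\,(a_mm!)^s\,d^{-ms},&\alpha m!<1,\\[4pt]
\dfrac{\alpha m!}{\alpha m!-1}\,R\,(a_{m+1}(m+1)!)^s\,d^{-(m+1)s},&\alpha m!>1.\end{cases}$$
So without noise the rate itself jumps when $\alpha$ crosses $1/m!$.

**Remark 3.4.** Neither the perturbation of $n$ nor the condition on $d$ can be dropped. Let $\Phi$ be a polynomial, let $\sigma>0$, and let $S$ be the empirical Gram matrix of an orthonormal basis of the span of $\mathcal F$. By [13, Theorem 2] and monotone convergence, $\mathcal R\to\infty$ as $R\to\infty$ whenever $\mathbb E\operatorname{tr}S^{-1}=\infty$.

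* Take $\Phi(t)=t$ and $n=d+2$, with $d\ge2$. Then $\mathcal M(n)\le(d+1)\sigma^2$. Multiplying the $x_i$ by independent $\chi_{d+1}$ radii gives a Wishart matrix whose inverse has infinite expected trace. The radii have finite inverse second moments, so $\mathbb E\operatorname{tr}S^{-1}=\infty$.
* Take $d=1$, $\Phi(t)=(1+t)^k$ and $n=3k$, with $k\ge5$. Then $\mathcal M(3n/4)$ is bounded in $R$. With probability $(u/\pi)^{3k}$ all design angles lie in $[-u,u]$. On this event the function $\sin^{2k}(\varphi/2)$ gives $\lambda_{\min}(S)\le C_ku^{4k}$. Again $\mathbb E\operatorname{tr}S^{-1}=\infty$.

## 4 Calculation of $\mathcal M$ through Gaussian priors

A finitely supported sequence $\omega_k\ge0$ defines the centered Gaussian prior with covariance $\Omega=\sum_k\omega_kP_k$. Let $\mathcal B(\omega,\sigma)$ be its Bayes risk under $N(0,\sigma^2)$ noise. We call $\omega$ *feasible* if $\sum_kN_k\omega_k/b_k\le1$. Put
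$$p_\omega(\tau)=\sum_kN_k\frac{\omega_k\tau}{\omega_k+\tau}=\min_{(\ell_k)}\sum_kN_k\{(1-\ell_k)^2\omega_k+\ell_k^2\tau\}.\tag{3}$$

**Lemma 4.1.**

1. *$\mathcal M(\nu)$ is the largest solution of $M=\mathcal D((\sigma^2+M)/\nu)$.*
2. *(Pinsker.) For $\tau>0$ there is $\kappa>0$ such that $\omega_k=\tau(\sqrt{b_k}/\kappa-1)_+$ is feasible and $p_\omega(\tau)=\mathcal D(\tau)$.*

Let $\Lambda_k=\prod_{j=0}^{k-1}\frac{3d+4j}{d+4j}$. These numbers come from the sharp Sobolev inequality (A.4).

**Proposition 4.2.** *Let $\sigma>0$, $\mathcal B=\mathcal B(\omega,\sigma)$ and $\eta=n\sigma^{-4}\max_k\Lambda_k^2\omega_k^2$. Then*
$$\Big|\mathcal B-p_\omega\Big(\frac{\sigma^2+\mathcal B}{n}\Big)\Big|\le\frac{n\|\Omega\|\operatorname{tr}\Omega}{\sigma^2}\Big(\sqrt\eta+\frac2n\Big).$$

The lower bound is obtained by applying this proposition to a truncated version of Pinsker's prior.

## 5 The matching upper bound

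Proposition 4.2 is useful only when $n\|\Omega\|/\sigma^2$ is moderate. A feasible prior may have arbitrarily large variances at low degrees, and those components must be recovered essentially by least squares.

Call a finite set $I$ of degrees a *lower set* if $k\in I$ and $k\ge2$ imply $k-2\in I$. Put $V_I=\bigoplus_{k\in I}\mathbb H_k$ and $N_I=\dim V_I$. Let $\phi(x)$ be the vector of values of an orthonormal basis of $V_I$, and let $S_I=n^{-1}\sum_i\phi(x_i)\phi(x_i)^\top$.

**Theorem 5.1.** *For every $\delta\in(0,1)$ there are $C$ and $D$ such that, for all $d\ge D$, all $n$ and all lower sets with $N_I\le(1-\delta)n$,*
$$\mathbb E\operatorname{tr}S_I^{-2}\le CN_I.$$

The proof is in Appendix C. Given this theorem, the upper bound has three steps.

1. The minimax theorem reduces the problem to bounding $\mathcal B(\omega,\sigma)$ for feasible $\omega$.
2. Multiplying the covariance function by a positive definite kernel with unit diagonal can only increase the Bayes risk. We use this to spread out variances that are concentrated on a few high degrees.
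3. Theorem 5.1 shows that truncating the remaining large variances changes the Bayes risk little. Proposition 4.2 then applies.

## 6 Discussion

Theorem 3.1 identifies the sequence model whose Pinsker bound describes regression on a large-dimensional sphere. Its noise variance is $(\sigma^2+\mathcal M)/n$. The agreement with variance $\sigma^2/n$ found in [3] corresponds to $\mathcal M=o(\sigma^2)$.

The theorem does not resolve windows of width $o(n)$ in which $\mathcal M$ changes abruptly, such as the case $\xi=0$, $\beta=1$ omitted from Corollary 3.3. By Remark 3.4, $\mathcal M(n)$ can be the wrong answer there. The estimator uses knowledge of $(b_k)$ and $\sigma$. The threshold $D$ produced by the proof is very large, and we have not tried to optimize it.

## References

[1] M. S. Pinsker. Optimal filtering of square-integrable signals in Gaussian noise. *Probl. Peredachi Inf.* 16, 1980.

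[2] M. Nussbaum. Spline smoothing in regression models and asymptotic efficiency in $L_2$. *Ann. Statist.* 13, 1985.

[3] W. Lu, J. Ding, H. Zhang, Q. Lin. On the Pinsker bound of inner product kernel regression in large dimensions. arXiv:2409.00915.

[4] W. Lu, Q. Lin, Y. Xia, D. Huang. Learning curves and prediction persistence to under-regularization of spectral algorithms in large dimensions. arXiv:2604.23212.

[5] Y. Zhou, Y. Li, Y. Cheng, Q. Lin. Large dimensional kernel ridge regression: extending to product kernels. arXiv:2605.14524.

[6] G. Biau. Nonparametric regression on fixed-cardinality subsets: minimax risk and random-design effects. arXiv:2609.15592.

[7] P. Sollich, A. Halees. Learning curves for Gaussian process regression: approximations and bounds. *Neural Comput.* 14, 2002.

[8] C. Cheng, A. Montanari. Dimension free ridge regression. arXiv:2210.08571.

[9] T. Misiakiewicz, B. Saeed. A non-asymptotic theory of kernel ridge regression. arXiv:2403.08938.

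[10] L. Xiao, H. Hu, T. Misiakiewicz, Y. M. Lu, J. Pennington. Precise learning curves and higher-order scaling limits for dot product kernel regression. arXiv:2205.14846.

[11] T. Misiakiewicz. Spectrum of inner-product kernel matrices in the polynomial regime and multiple descent phenomenon in kernel ridge regression. arXiv:2204.10425.

[12] L. H. Dicker. Ridge regression and asymptotic minimax estimation over spheres of growing dimension. *Bernoulli* 22, 2016.

[13] R. Pathak, M. J. Wainwright, L. Xiao. Noisy recovery from random linear observations: sharp minimax rates under elliptical constraints. arXiv:2303.12613.

[14] A. Ayme, B. Loureiro. Breaking the curse of dimensionality for linear rules: optimal predictors over the ellipsoid. arXiv:2509.21174.

[15] A. Cohen, M. A. Davenport, D. Leviatan. On the stability and accuracy of least squares approximations. *Found. Comput. Math.* 13, 2013.

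[16] J. Mourtada. Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. *Ann. Statist.* 50, 2022.

[17] P. Nevai, T. Erdélyi, A. P. Magnus. Generalized Jacobi weights, Christoffel functions, and Jacobi polynomials. *SIAM J. Math. Anal.* 25, 1994.

[18] E. H. Lieb. Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities. *Ann. of Math.* 118, 1983.

[19] W. Beckner. Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality. *Ann. of Math.* 138, 1993.

[20] N. Srivastava, R. Vershynin. Covariance estimation for distributions with $2+\varepsilon$ moments. *Ann. Probab.* 41, 2013.

[21] D. A. Freedman. On tail probabilities for martingales. *Ann. Probab.* 3, 1975.

## Appendix A. Auxiliary results

In this appendix $d\ge2$ and $C$ is an absolute constant.

### A.1 Dimensions

Let $h_k=\binom{k+d}{d}$, with $h_k=0$ for $k<0$. Then $N_k=h_k-h_{k-2}$, and direct computation gives
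$$\frac{d\,h_k}{k+d}\le N_k\le\frac{2d\,h_k}{k+d},\qquad \frac{(k+d)^2}{h_k}\ \text{ is non-increasing in }k.\tag{A.1}$$
For a lower set $I$, the number $N_I$ is the sum of $h_j$ over the largest even and the largest odd element of $I$, where these exist.

Let $I^{+l}$ be the lower set obtained by raising these elements by $2l$. Multiplication by an even polynomial of degree at most $2l$ maps $V_I$ into $V_{I^{+l}}$. The difference $h_{j+2l}-h_j$ increases with $j$, and $h_{j+2l}\le(1+2l/j)^dh_j$. Hence
$$N_{I^{+l}}\le N_I+C(N_I+h_k)/d\qquad\text{whenever }l\le2k/d^2.\tag{A.2}$$

### A.2 Spherical harmonics

The angle between a uniform point and a fixed point has density $\varrho(\varphi)=c_d\sin^{d-1}\varphi$ on $[0,\pi]$, where $1/\pi\le c_d\le\sqrt d$. The variable $\sin^2\varphi$ has law $\mathrm{Beta}(d/2,1/2)$, which stochastically dominates $\mathrm{Beta}(d/2,1)$. Thus $\mathbb P(\sin\varphi\le r)\le r^d$.

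The kernel of $P_k$ is $N_kQ_k(\langle x,x'\rangle)$, where $Q_k$ is the Gegenbauer polynomial with $|Q_k|\le Q_k(1)=1$. By [17], the orthonormal polynomials for the weight $w(t)=(1-t)^a(1+t)^b$, with $a,b\ge-1/2$, satisfy
$$\sqrt{1-t^2}\,w(t)p_k(t)^2\le\frac{2e}{\pi}\big(2+\sqrt{a^2+b^2}\big).$$
Taking $a=b=d/2-1$ gives
$$N_kQ_k(\cos\varphi)^2\varrho(\varphi)\le2d.\tag{A.3}$$

The sharp Sobolev inequality of Lieb and Beckner [18, 19], with exponent $4$, states that
$$\|g\|_{L^4}^2\le\sum_k\Lambda_k\|P_kg\|^2,\qquad\Lambda_k=\frac{\Gamma(d/4)\Gamma(3d/4+k)}{\Gamma(3d/4)\Gamma(d/4+k)}.\tag{A.4}$$
The sequence $\Lambda_k$ is increasing and $\Lambda_k\le3^k$. Moreover,
$$\Lambda_k^2\le C\,d^{-\min(k,100)}h_k\qquad\text{for all }k.\tag{A.5}$$
For $k\le101$ this follows from $h_k\ge d^k/k!$. For larger $k$, note that $\Lambda_{j+1}^2/\Lambda_j^2\le1+d/j$ and $h_{j+1}/h_j=1+d/(j+1)$. The quotients telescope, so
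$$\Lambda_k^2/h_k\le(1+d/101)\,\Lambda_{101}^2/h_{101}\le Cd^{-100}.$$

### A.3 Resolvents

Let $V$ be a finite sum of spaces $\mathbb H_k$, with orthonormal basis vector $\phi$. We identify functions in $V$ with their coefficient vectors. Let $A\succ0$ act as a scalar on each $\mathbb H_k$, and define
$$G_m=\Big(A+\frac1n\sum_{i\le m}\phi(x_i)\phi(x_i)^\top\Big)^{-1},\qquad v_m(x)=\frac1n\phi(x)^\top G_m\phi(x).$$
The Sherman–Morrison formula gives
$$G_m\phi(x_m)=\frac{G_{m-1}\phi(x_m)}{1+v_{m-1}(x_m)},\qquad G_{m-1}-G_m=u_mu_m^\top,\qquad u_m=\frac{G_{m-1}\phi(x_m)}{\sqrt{n(1+v_{m-1}(x_m))}}.\tag{A.6}$$
When its argument is omitted, $v_m$ or $\phi$ is evaluated at an independent uniform point.

By rotation invariance, the law of $v_m(x)$ does not depend on $x$. Apply the Efron–Stein inequality at a fixed $x$, deleting one observation at a time, and then integrate over $x$. This gives
$$\operatorname{Var}v_m\le m\,\mathbb E(v_{m-1}-v_m)^2\le n^{-1}\,\mathbb E\|u_m\|_{L^4}^4\qquad(1\le m\le n).\tag{A.7}$$

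## Appendix B. Proof of results in Section 4 and of the corollaries

### B.1 Proof of Lemma 4.1

For $\tau=(\sigma^2+M)/\nu$,
$$\kappa^2+\tau\mathcal N(\kappa)-M=\kappa^2+\sigma^2\mathcal N(\kappa)/\nu-M\,(1-\mathcal N(\kappa)/\nu).$$
This is non-negative for all $\kappa$ exactly when $M\le\mathcal M(\nu)$. For $M=\mathcal M(\nu)$ it tends to zero along a minimizing sequence in (2). This proves part 1.

For part 2, choose $\kappa$ by continuity so that $\sum_kN_k\omega_k/b_k=1$. This equation reads $\kappa^2=\tau\sum_kN_k\ell_k(1-\ell_k)$. Therefore
$$p_\omega(\tau)=\tau\sum_kN_k\ell_k=\kappa^2+\tau\mathcal N(\kappa)\ge\mathcal D(\tau).$$
The reverse inequality follows from (3), because $(1-\ell_k(\kappa'))^2b_k\le\kappa'^2$ for every $\kappa'$. ∎

### B.2 Proof of Proposition 4.2

Work on the range of $\Omega$, with $A=\sigma^2(n\Omega)^{-1}$. The posterior covariance is $\sigma^2G_n/n$, so $\mathbb Ev_n=\mathcal B/\sigma^2$. By (A.6), $u_n^\top Au_n\le u_n^\top G_{n-1}^{-1}u_n\le1$. Thus (A.4) and (A.7) give
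$$\operatorname{Var}v_n\le\eta.\tag{B.1}$$

Put $\theta=1/(1+\mathbb Ev_n)$ and $T=(A+\theta)^{-1}$. Expanding $TG_{n+1}^{-1}G_{n+1}$ and $T(A+\theta)G_n$, and using exchangeability, we get
$$\operatorname{tr}T=\mathbb E\operatorname{tr}(TAG_{n+1})+\frac{n+1}{n}\,\mathbb E\frac{\phi^\top G_nT\phi}{1+v_n},$$
$$\mathbb E\operatorname{tr}G_n=\mathbb E\operatorname{tr}(TAG_n)+\theta\,\mathbb E\,\phi^\top G_nT\phi.$$

Let $w=\|A^{-1}\|\operatorname{tr}A^{-1}$. Since $\phi^\top A^{-1}\phi=\operatorname{tr}A^{-1}$ at every point, both $|G_n\phi|^2$ and $|T\phi|^2$ are at most $w$. Also $\|TA\|\le1$, $|u_{n+1}|^2\le w/n$ and $\mathbb E|(1+v_n)^{-1}-\theta|\le\sqrt\eta$. Hence
$$|\mathbb E\operatorname{tr}G_n-\operatorname{tr}T|\le w(\sqrt\eta+2/n).$$
Multiplying by $\sigma^2/n$ gives the claim. ∎

### B.3 Proof of Corollary 3.2

Suppose $\mathcal M(n)=O(\sigma^2)$. A near-minimizer in (2) for $\nu=(1+\delta)n$ then has $\mathcal N(\kappa)/\nu$ bounded away from $1$, uniformly in $\delta$. Using the same $\kappa$ for $(1-\delta)n$ gives
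$$\mathcal M((1-\delta)n)\le(1+O(\delta))\,\mathcal M((1+\delta)n).$$
Since $\mathcal M$ is non-increasing, part 1 follows from Theorem 3.1.

If $\mathcal D^\star=o(\sigma^2)$, a near-minimizer for $\mathcal D^\star$ has $\mathcal N(\kappa)=o(n)$. Then $\mathcal D^\star\le\mathcal M(n)\le(1+o(1))\mathcal D^\star$, which proves part 2.

For fixed parameters, $\mathcal N(\kappa)\le\Phi(1)(R/\kappa^2)^{1/s}$ for every $d$, so $\mathcal D^\star\to0$. Also $b_0\ge Ra_0^s$, so the condition on the signal holds. ∎

### B.4 Proof of Corollary 3.3

For large $d$, the numbers $b_0,\dots,b_{m+2}$ decrease with ratios tending to zero, and $b_k\le b_{m+1}$ for all $k>m$.

In case 1, take $\kappa^2=b_m$ if $\xi=\infty$, and $\kappa^2=b_{m+1}$ otherwise. This shows that $\mathcal D^\star=o(\sigma^2)$.

For the other cases let $\nu=(1\pm\delta)n$ and $\beta'=(1\pm\delta)\beta$, with $\delta$ small.

In case 2, write $\kappa=(1-\ell)\sqrt{b_m}$. For $\ell\in[0,1)$ we have $\mathcal N(\kappa)\ge\ell^2N_m$, and $\mathcal N(\kappa)/N_m\to\ell^2$ for fixed $\ell$. Negative $\ell$ gives a value at least $b_m$ in (2). The number
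$$\inf_{0\le\ell<1,\ \ell^2<\beta'}\frac{\beta'(1-\ell)^2+\xi\ell^2}{\beta'-\ell^2}$$
is the largest $x\ge0$ with $x\le(\xi+x)/(\beta'+\xi+x)$. It is the stated root with $\beta'$ in place of $\beta$, and it is continuous in $(\beta',\xi)$. It is therefore the limit of $\mathcal M(\nu)/b_m$.

In case 3, the choice $\kappa^2=b_{m+1}$ gives
$$\mathcal M(\nu)\le(1+o(1))\frac{b_{m+1}+\sigma^2N_m/\nu}{1-1/\beta'}=o(b_m).$$
So a near-minimizer has $\kappa^2=o(b_m)$, and hence $\mathcal N(\kappa)\ge(1-o(1))N_m$. The constraint $\mathcal N(\kappa)<\nu=o(N_{m+1})$ forces $\kappa^2\ge(1-o(1))b_{m+1}$. The displayed bound is therefore asymptotically an equality.

In both cases, apply Theorem 3.1 and let $\delta\to0$. ∎

## Appendix C. Proof of Theorem 5.1

From now on, $C$ and $c$ denote positive constants depending only on $\delta$, and $d$ exceeds a threshold depending only on $\delta$.

Write $S=S_I$, $N=N_I$ and $k=\max I$. The case $I\subseteq\{0\}$ is trivial, so let $k\ge1$. We may assume $\delta\le1/4$. The matrix $S$ is the average of its normalized leave-one-out versions, and $\operatorname{tr}S^{-2}$ is convex. Hence $\mathbb E\operatorname{tr}S^{-2}$ is non-increasing in $n$, and we may assume
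$$h_k\le N\le n\le2N\le4h_k.$$

Let $\mathsf n(t)$ be the number of eigenvalues of $S$ in $[0,t]$. Let $t_0=\exp(-c_0d^{\min(k,100)/2})$, where $c_0$ is a small constant. We prove
$$\mathbb E\operatorname{tr}(S+t_0)^{-2}\le Cn,\tag{C.1}$$
$$\mathbb E\,\mathsf n(t)\le2Nt^3\qquad(0<t\le t_0).\tag{C.2}$$
The first bound handles the eigenvalues above $t_0$. Summing the second over dyadic values of $t$ handles the others. Together they give the theorem.

### C.1 Proof of (C.1)

This step uses only $N\le(1-\delta)n$. We follow a resolvent while the observations are added one at a time, in the spirit of [20].

Use Section A.3 with $V=V_I$ and $A=t_0$. Put
$$z_m=n^{-1}\mathbb E\operatorname{tr}G_m^2,\qquad\Delta_m=n(z_{m-1}-z_m),\qquad\eta=\Lambda_k^2/n.$$
By (A.5), $1/n\le\eta\le Cd^{-\min(k,100)}$. Since $G_{m-1}\succeq u_mu_m^\top$,
$$\Delta_m=\mathbb E\,u_m^\top(G_{m-1}+G_m)u_m\ge\mathbb E\,u_m^\top G_{m-1}u_m\ge\mathbb E|u_m|^4.$$
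Thus (A.4) and (A.7) give $\operatorname{Var}v_m\le\eta\Delta_m$.

Let $(1-\delta/2)n\le m\le n$. By (A.6) and exchangeability,
$$(m+1)\,\mathbb E\frac{v_m}{1+v_m}=N-t_0\,\mathbb E\operatorname{tr}G_{m+1}\le N.$$
So $\mathbb E(1+v_m)^{-1}\ge\delta/2$, and
$$\frac\delta2(1+\mathbb Ev_m)\le1+\mathbb E\frac{\mathbb Ev_m-v_m}{1+v_m}\le1+\sqrt{\operatorname{Var}v_m}.$$
Consequently $\mathbb E(1+v_m)^2\le C(1+\eta\Delta_m)$. Two applications of the Cauchy–Schwarz inequality now give
$$z_m^2=\Big(\mathbb E\frac{\phi^\top G_m^2\phi}{n}\Big)^2\le\mathbb E\frac{\phi^\top G_m^3\phi}{n(1+v_m)}\cdot\mathbb E\,v_m(1+v_m)\le C\Delta_{m+1}(1+\eta\Delta_m).$$
It follows that
$$z_{m-1}-z_{m+1}\ge\frac cn\min\{z_m^2,\ z_m/\sqrt\eta\}.$$

The sequence $z_m$ is non-increasing and is at most $t_0^{-2}$. By the last display, at most $2+Cn(1/a+\sqrt\eta)$ indices in our range have $z_m\in[a,2a)$. If $z_n\ge a_*\ge1$, summing over $a=2^ja_*$ gives
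$$\delta n/2\le Cn/a_*+Cn\sqrt\eta\,(1+\log(1/t_0)).$$
This is false when $a_*$ is a large constant and $c_0$ is small. Hence $z_n\le C$, which is (C.1).

### C.2 Proof of (C.2) when $\log(1/t)\ge C_0k\log d$

Here $C_0$ is a large constant. We first show that every $g\in V_I$ with $\|g\|=1$ satisfies
$$\int|g|^{-1/(4k)}\le d.\tag{C.3}$$
Choose $z$ with $|g(z)|\ge1$. On a great circle through $z$, parametrized by the angle $\varphi$ from $z$, the modulus of $g$ is a constant times a product of at most $2k$ factors $|e^{i\varphi}-\zeta_j|$. Dividing by the value at $\varphi=0$ gives
$$|g|\ge\prod_j\frac{|e^{i\varphi}-\zeta_j|}{1+|\zeta_j|}\ge\prod_j\Big|\sin\frac{\varphi-\arg\zeta_j}{2}\Big|.$$
By Hölder's inequality, the integral of $|g|^{-1/(4k)}$ over the circle is at most $\int_{-\pi}^\pi|\sin(\varphi/2)|^{-1/2}d\varphi$. Averaging over circles and using $\varrho\le\sqrt d$ proves (C.3).

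Now take $A=t$ in Section A.3. Let $g_m$ be a unit top eigenvector of $G_m$, chosen as a measurable function of $x_1,\dots,x_m$. If $\lambda_{\min}(S)\le t$, then $\|G_m\|\ge1/(2t)$ for all $m\le n$. Since $\operatorname{tr}S=N$, on this event
$$\prod_{m<n}\frac{g_m(x_{m+1})^2}{2nt}\le\prod_{m<n}(1+v_m(x_{m+1}))=\det(1+S/t)\le(2/t)^N.$$
So $\prod_{m<n}g_m(x_{m+1})^2\le(4nt^\delta)^n$. Successive conditioning with (C.3), followed by Markov's inequality, gives
$$\mathbb P(\lambda_{\min}(S)\le t)\le d^n(4nt^\delta)^{n/(8k)}\le t^{\delta n/(16k)}\le t^3.$$
The second inequality uses $n\le4(d+1)^k$ and the choice of $C_0$. The third uses $n\ge h_k\ge kd$. This proves (C.2) in the stated range.

If $k\le d^{40}$, that range contains every $t\le t_0$, and the proof is complete.

### C.3 Proof of (C.2) in the remaining range

Now $k>d^{40}$, and $T=\log(1/t)$ lies in $[c_0d^{50},\,C_0k\log d]$. The idea is that one polynomial which is extremely small on the sample produces many such polynomials, by multiplication. Their existence is a large deviation event.

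Put
$$q=\lceil T^{2/3}\rceil,\qquad l=\lfloor k/(qd^2)\rfloor,\qquad J=h_q\ge(q/d)^d.$$
For large $d$ we have $q\ge d^{33}$, $l\ge d^{10}$ and $t\le d^{-10q}/4$. Since $n\le4(2ek/d)^d$,
$$nl^{-d}\le(qd^2)^d\le e^q.\tag{C.4}$$
Let $V'=V_{I^{+2ql}}$, with Gram matrix $S'$. Its elements have degree at most $2k$, and $\dim V'\le(1-\delta/2)n$ by (A.2).

For $z,y\in\mathbb S^d$ at angle $\varphi$, define
$$\chi_z(y)=\min\{1,(l\sin\varphi)^{-1}\}^{2q},\qquad\psi_z=\chi_z\Big/\!\int\chi_z,\qquad B_z=\{y:\ l\sin\varphi\le d^5\}.$$
Note that $\psi_z(y)=\psi_y(z)$. The bound $\mathbb P(\sin\varphi\le r)\le r^d$ and (C.4) give
$$\int\chi_z\le2l^{-d},\qquad\rho(B_z)\le\tfrac12,\qquad n\rho(B_z)\le d^{8d}J.\tag{C.5}$$
Let $Z_z$ be the number of eigenvalues not exceeding $\epsilon_0=5d^{-q}$ of the quadratic form
$$F\mapsto\frac1n\sum_{x_i\in B_z}F(x_i)^2+\int_{B_z^c}F^2\qquad\text{on }V'.\tag{C.6}$$

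**Lemma C.1.** *If $Z_z<J$, then every $g\in V_I$ satisfies*
$$g(z)^2\le\frac{d^{10q}}{n}\sum_ig(x_i)^2\psi_z(x_i)+\frac14\int g^2\psi_z.\tag{C.7}$$

*Proof.* Suppose that (C.7) fails for some $g$, normalized so that $g(z)=1$. Write $y=(\cos\varphi,y')$ in coordinates with first axis $z$, so that $y'\in\mathbb R^d$ and $|y'|=\sin\varphi$.

Let $p$ range over the polynomials of degree at most $q$ in $y_1'^2,\dots,y_d'^2$. This space has dimension $J$. With $r_0=q/k$, equip it with the norm
$$\|p\|_*=\max\{|p(\zeta e)|:\ e\in\mathbb R^d,\ |e|=1,\ \zeta\in\mathbb C,\ |\zeta|\le r_0\}.$$
Put $U=\sin(l\varphi)/(l\sin\varphi)$, which is a polynomial of degree $l-1$ in $\cos\varphi$. Then $w=U^{4q}p$ is an even polynomial of degree at most $4ql$. Hence $F=gw$ belongs to $V'$.

The maximum principle gives $|p(y')|\le\|p\|_*\max\{1,|y'|/r_0\}^{2q}$. Also $|U|\le\min\{1,(l|y'|)^{-1}\}$ and $lr_0\ge1/(2d^2)$. Therefore
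$$|w|\le(2d^2)^{2q}\|p\|_*\,\chi_z.\tag{C.8}$$

To bound $F$ from below, take $e$ attaining $\|p\|_*$ and substitute $y=(\sqrt{1-\zeta^2},\zeta e)$. On the circle $|\zeta|=r_0$ we have three facts.

* The mean of $\log|gU^{4q}|$ is non-negative, because this analytic function equals $1$ at $\zeta=0$.
* The mean of $\log|p(\zeta e)|$ is at least $\log(4^{-q}\|p\|_*)$. Indeed, there are at most $2q$ linear factors $\zeta-a$. Each has geometric mean $\max(r_0,|a|)$ and maximum at most twice that.
* We have $|F|\le e^{4q}\|F\|_\infty$. Indeed, $F$ is a trigonometric polynomial of degree at most $2k$ in $\arcsin\zeta$, and $|\arcsin\zeta|\le2r_0$.

The addition formula gives $\|F\|_\infty^2\le n\|F\|^2$, so $\|p\|_*\le(4e^4)^q\sqrt n\,\|F\|$. In particular, $p\mapsto F$ is injective. Combining this bound with (C.4), (C.5) and (C.8) gives, for large $d$,
$$w^2\le d^{9q}\|F\|^2\,\psi_z\chi_z.$$

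We have $\chi_z\le1$ everywhere and $\chi_z\le d^{-10q}$ outside $B_z$. The failure of (C.7) therefore implies
$$\frac1n\sum_iF(x_i)^2\le d^{-q}\|F\|^2,\qquad\int_{B_z^c}F^2\le4d^{-q}\|F\|^2.$$
So (C.6) is at most $\epsilon_0\|F\|^2$ on a space of dimension $J$. This contradicts $Z_z<J$. ∎

**Lemma C.2.** *For every $z$, we have $\mathbb P(Z_z\ge J)\le t^3$.*

*Proof.* Drop the subscript $z$. Let $t_1=d^{-5d}$, and let $\Pi$ be the spectral projection of $S'$ on $[0,t_1]$. Applying (C.1) to $V'$, with $\delta/2$ in place of $\delta$, gives $\mathbb E\operatorname{tr}\Pi\le Cnt_1^2$.

Condition on which observations fall in $B$ and on their positions. This determines orthonormal eigenfunctions $F_1,\dots,F_Z$ of (C.6) with eigenvalues at most $\epsilon_0$. The other observations are uniform on $B^c$, and $\rho(B)\le1/2$. Hence the conditional mean of $\langle F_j,S'F_j\rangle$ is at most $2\epsilon_0$. Moreover,
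$$1=\|\mathbf 1_{B^c}F_j\|^2+\|\mathbf 1_BF_j\|^2\le\epsilon_0+\frac{2\langle F_j,S'F_j\rangle}{t_1}+2\|\mathbf 1_B\Pi F_j\|^2.$$
By rotation invariance, $\mathbb E\|\mathbf 1_B\Pi\|_{(2)}^2=\rho(B)\,\mathbb E\operatorname{tr}\Pi$. Sum over $j$, take expectations, and use $\epsilon_0+4\epsilon_0/t_1\le1/2$. We obtain
$$\mathbb EZ\le4\rho(B)\,\mathbb E\operatorname{tr}\Pi\le Cd^{-2d}J\le J/2.$$

As a function of one observation, $Z$ is constant on $B^c$. On $B$ it is smaller by $0$ or $1$, by interlacing. The Doob martingale of $Z$ thus has increments bounded by $1$ and conditional variances at most $\rho(B)$. Freedman's inequality [21] and (C.5) give
$$\mathbb P(Z\ge J)\le\exp\Big(-\frac{(J/2)^2}{2(n\rho(B)+J/2)}\Big)\le\exp\Big(-\frac{(q/d^9)^d}{12}\Big)\le e^{-3q^2}\le t^3.\qquad∎$$

To finish, let $E=\{z:Z_z\ge J\}$, and let $g$ be a unit eigenfunction of $S$ with eigenvalue at most $t$. Integrating (C.7) over $z\notin E$ gives
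$$\int_{E^c}g^2\le d^{10q}t+\tfrac14\le\tfrac12 .$$
So $\int_Eg^2\ge1/2$. The squares of an orthonormal basis of $V_I$ sum to $N$ at every point, so $\mathsf n(t)\le2N\rho(E)$. Lemma C.2 now gives (C.2). ∎

## Appendix D. Proof of upper bound in Theorem 3.1

Here and in Appendix E, $o(1)$ denotes a quantity that tends to zero as $D\to\infty$, uniformly in all parameters except $\delta$.

### D.1 Two comparison lemmas

The first lemma is the rotation invariant form of [13, Theorem 1].

**Lemma D.1.** *If $\sigma>0$, the minimax risk over linear estimators is at most $\sup\{\mathcal B(\omega,\sigma):\omega\text{ feasible}\}$.*

*Proof.* Consider estimators $\hat f(x)=\sum_iw_iy_i$, where the weights $w(x_1,\dots,x_n,x)$ are bounded and invariant under simultaneous rotations. Put
$$e_k(w)=\mathbb E\Big[1-2\sum_iw_iQ_k(\langle x,x_i\rangle)+\sum_{i,j}w_iw_jQ_k(\langle x_i,x_j\rangle)\Big].$$
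This function is convex, with values in $[0,\,2+2n\mathbb E|w|^2]$. Averaging $f_\star$ over rotations shows that the risk is at most
$$\sigma^2\mathbb E|w|^2+\sum_k\|P_kf_\star\|^2e_k(w)\le\sup_k\{\sigma^2\mathbb E|w|^2+b_ke_k(w)\}.$$

First restrict the supremum to $k\le K$. By the minimax theorem for finitely many convex functions, its infimum over $w$ equals
$$\max_\pi\inf_w\Big\{\sigma^2\mathbb E|w|^2+\sum_{k\le K}\pi_kb_ke_k(w)\Big\},$$
where $\pi$ ranges over probability vectors. The posterior mean for the feasible prior $\omega_k=\pi_kb_k/N_k$ has weights of the allowed form, and it gives the value $\mathcal B(\omega,\sigma)\le\max_kb_k$.

For near-minimizers of the restricted problem, $\mathbb E|w|^2$ is bounded independently of $K$. Hence $\sup_{k>K}b_ke_k(w)\to0$ as $K\to\infty$. ∎

The second lemma is a version of Oppenheim's inequality for Schur products.

**Lemma D.2.** *Let $H(\langle x,x'\rangle)$ be a positive semidefinite polynomial kernel with $H(1)=1$. Let $\omega'$ be the prior whose covariance function is that of $\omega$ multiplied by $H$. Then $\mathcal B(\omega,\sigma)\le\mathcal B(\omega',\sigma)$ for $\sigma>0$.*

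*Proof.* Generate $(f,y)$ under $\omega$, and let $g$ be an independent centered Gaussian field with covariance $H$. Given the design, $fg$ and $(g(x_i)y_i)_i$ have the second moments of the model with prior $\omega'$. So if $w$ denotes the posterior mean weights for $\omega'$, the error
$$e=f(x)g(x)-\sum_iw_ig(x_i)y_i$$
has mean square $\mathcal B(\omega',\sigma)$. Averaging over $g$ gives
$$\mathbb E_g[g(x)e]=f(x)-\sum_iw_iH(\langle x,x_i\rangle)y_i.$$
This is the error of an estimator under $\omega$, and its square is at most $\mathbb E_ge^2$. ∎

### D.2 Normalization

Fix $\kappa$ with $\mathcal N=\mathcal N(\kappa)<(1-\delta)n$, and put
$$r=\frac{\kappa^2+\sigma^2\mathcal N/n}{1-\mathcal N/n}.$$
The ratio in (2) is non-increasing in $\nu$. It therefore suffices to bound the linear minimax risk by $(1+3\delta/4)r$.

Replace $\sigma^2$ by $\sigma^2+\delta^2r/4$. This enlarges the model and multiplies $r$ by at most $1+\delta/4$. After rescaling, we may assume $\sigma=1$ and $r\le C$. By Lemma D.1, it remains to show that
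$$\mathcal B(\omega):=\mathcal B(\omega,1)\le(1+\delta/4)r\qquad\text{for every feasible }\omega.\tag{D.1}$$

Put $\nu=\min(n,nr)$, so that $\mathcal N\le\nu$ and $\nu\ge cnr$. Let $k_0$ be the least $k$ with $h_k>\delta\nu/8$. Let $L=1$ if $k_0\le d$, and $L=d^3$ otherwise. For a large constant $C_1$, define the lower set
$$I=\{k:b_k\ge C_1\kappa^2\}\cup\{k:k<k_0\}.$$
The first part has dimension at most $(1-C_1^{-1/2})^{-2}\mathcal N$, and the second at most $\delta\nu/4$. Together with feasibility and $\kappa^2\le r$, this gives
$$N_I\le(1-\delta/2)n,\qquad N_I\le C\nu,\qquad\sum_{k\notin I}N_k\omega_k\le Cr.$$

### D.3 Spreading the prior

**Lemma D.3.** *There are a prior $\omega'$ with $\mathcal B(\omega)\le\mathcal B(\omega')$, a lower set $I'$, and numbers $\ell_k'\in[0,1]$ such that:*

* (a) $\sum_kN_k(1-\ell_k')^2\omega_k'\le\kappa^2$ and $\sum_kN_k\ell_k'^2\le\mathcal N+o(\nu)$;
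* (b) $N_{I'}\le\min\{(1-\delta/4)n,\ Cnr\}$ and $\sum_{k\notin I'}N_k\omega_k'\le Cr$;
* (c) $\omega_k'\le CL/n$ and $h_k\omega_k'^2\le CL^2/n$ for $k\notin I'$.

*Proof.* We construct $I'\supseteq I$ satisfying (a), (b) and
$$\omega_k'\le CLr\,\frac{k+d}{(k_0+d)h_k}\qquad(k\notin I').\tag{D.2}$$
Every $k\notin I'$ has $k\ge k_0$. So (A.1) and (D.2) give $\omega_k'\sqrt{h_k}\le CLr/\sqrt{h_{k_0}}$. Since $h_k\ge h_{k_0}\ge cnr$, this implies (c).

If $k_0\le d^3$, take $\omega'=\omega$, $I'=I$ and $\ell_k'=\ell_k(\kappa)$. Then (D.2) follows from $\omega_k\le Cr/N_k$ and (A.1).

If $k_0>d^3$, put $l=\lceil k_0/d^2\rceil$ and apply Lemma D.2 with $H=Q_l^2$. Write $Q_jH=\sum_kp_{jk}Q_k$. By the Schur product theorem $p_{jk}\ge0$, and evaluation at $1$ gives $\sum_kp_{jk}=1$. Also $p_{jk}=0$ unless $j\equiv k\pmod2$ and $|j-k|\le2l$. The new prior is given by
$$N_k\omega_k'=\sum_jN_j\omega_jp_{jk}.$$

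Take $I'=I^{+l}$ and $\ell_k'=\max\{\ell_j(\kappa):j\equiv k\pmod 2,\ j\ge k-2l\}$. Then $\ell_k'\ge\ell_j$ whenever $p_{jk}>0$, which gives the first part of (a).

Each level set $\{k:\ell_k'^2>u\}$ equals $\{k:\ell_k^2>u\}^{+l}$. Apply (A.2) with $k=k_0$, note that $h_{k_0}\le2h_{k_0-1}\le\nu$, and integrate over $u\in(0,1)$. This gives the second part of (a). The same bound controls $N_{I'}$. Degrees outside $I'$ receive mass only from degrees outside $I$, so (b) holds.

It remains to prove (D.2). From (A.3) and $N_l\ge(l/d)^{d-1}$ we get
$$Q_l(\cos\varphi)^2\le\min\{1,\ 2d/(l\sin\varphi)\}^{d-1}.$$
Thus $\int_0^\pi H(\cos\varphi)\,d\varphi\le Cd/l$. If $j\ge k_0$ and $|j-k|\le2l$, then $N_k\le CN_j$ by Section A.1. Using (A.3) again,
$$p_{jk}=N_k\int_0^\pi Q_jQ_kH\,\varrho\,d\varphi\le2d\sqrt{N_k/N_j}\int_0^\pi H\,d\varphi\le Cd^4/k_0.$$
Hence $N_k\omega_k'\le Crd^4/k_0$ for $k\notin I'$, and (A.1) gives (D.2). ∎

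### D.4 Truncating the prior

Work on the range of $\Omega'$. Let $S$ be its Gram matrix, $A=(n\Omega')^{-1}$ and $G=(A+S)^{-1}$. Then $\mathcal B(\omega')=n^{-1}\mathbb E\operatorname{tr}G$. We claim that
$$\mathbb E\operatorname{tr}G^{6/5}\le CLnr.\tag{D.3}$$

Split the space into the degrees in $I'$ and the other degrees. Let $\Psi_1,\Psi_2$ be the two evaluation matrices, divided by $\sqrt n$. Let $Y$ be the second block of $A^{-1}$, and put $S_1=\Psi_1^\top\Psi_1$ and $K=\Psi_2Y\Psi_2^\top$.

The matrix $S_1$ is a principal submatrix of $S_{I'}$. Theorem 5.1 and interlacing give $\mathbb E\operatorname{tr}S_1^{-2}\le Cnr$. By Lemma D.3, $\|Y\|\le CL$ and $\operatorname{tr}Y\le Cnr$. Every diagonal entry of $K$ equals $\bar y=\operatorname{tr}Y/n\le C$. Sorting the terms $K_{ij}K_{jk}K_{ki}$ by coincident indices gives
$$\mathbb E\operatorname{tr}K^3\le\operatorname{tr}Y^3+3\bar y\operatorname{tr}Y^2+\bar y^2\operatorname{tr}Y\le CL^2nr.$$

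Drop the first block of $A$ and invert by blocks. The Schur complement dominates $Y^{-1}$, so
$$G\preceq\begin{pmatrix}S_1^{-1}&0\\0&0\end{pmatrix}+WYW^\top,\qquad W=\begin{pmatrix}-S_1^{-1}\Psi_1^\top\Psi_2\\ \mathrm{Id}\end{pmatrix}.$$
The triangle and Hölder inequalities for Schatten norms give
$$\|G\|_{(6/5)}\le\|S_1^{-1}\|_{(6/5)}+\|Y\|_{(6/5)}+\|S_1^{-1}\|_{(2)}\|K\|_{(3)}.$$
Raise this to the power $6/5$ and take expectations. The first two terms contribute at most $CLnr$. The last contributes at most $C(\mathbb E\operatorname{tr}S_1^{-2})^{3/5}(\mathbb E\operatorname{tr}K^3)^{2/5}$. This proves (D.3).

Let $t=(\varepsilon/L)^5$, and let $\tilde\omega_k=\omega_k'/(1+nt\omega_k')$ be the prior corresponding to $A+t$. Since $\lambda-\lambda/(1+t\lambda)\le t^{1/5}\lambda^{6/5}$, (D.3) gives
$$\mathcal B(\omega')\le\mathcal B(\tilde\omega)+C\varepsilon r\le\mathcal B(\tilde\omega)+\delta r/8,\tag{D.4}$$
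once $\varepsilon\in(0,1)$ is fixed small enough in terms of $\delta$.

### D.5 Final result

By Lemma D.3, and because $h_k\le n$ for $k\in I'$,
$$n\|\tilde\Omega\|\le1/t,\qquad\operatorname{tr}\tilde\Omega\le Cr/t,\qquad nh_k\tilde\omega_k^2\le C/t^2\quad\text{for all }k.$$
We apply Proposition 4.2 to $\tilde\omega$.

* If $L=1$, then (A.5) gives $\eta\le C(1/d+1/n)$. The error term is $o(r)$.
* If $L=d^3$, then $n\ge h_d\ge2^d$. Use (A.5) for $k\ge100$ and $\Lambda_k\le3^{100}$ for smaller $k$. This gives $\eta\le Ct^{-2}d^{-100}$. The error term is at most $Crt^{-3}d^{-50}\le Crd^{-5}$.

By (3) and Lemma D.3(a), it follows that
$$\mathcal B(\tilde\omega)\le\kappa^2+\frac{1+\mathcal B(\tilde\omega)}{n}\,(\mathcal N+o(\nu))+o(r).$$
Since $1-\mathcal N/n\ge\delta$ and $\nu/n\le\min(1,r)$, this rearranges to $\mathcal B(\tilde\omega)\le(1+o(1))r$. Together with (D.4), it proves (D.1). ∎

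## Appendix E. Proof of lower bound in Theorem 3.1

Let $M=\mathcal M((1+\delta)n)$. We may assume $M>0$. Put
$$\tau=\frac{\sigma^2+M}{(1+\delta)n},\qquad\varepsilon=\delta/10.$$
By Lemma 4.1, $\mathcal D(\tau)=M$, and there is a feasible $\omega$ with $\omega_{k+2}\le\omega_k$ and $p_\omega(\tau)=M$.

### E.1 The prior

Define $\tilde\omega_k=(1-\varepsilon)\min(\omega_k,\tau/\varepsilon)$, except that $\tilde\omega_0=0$ if $b_0<\sqrt D\,\tau$.

In the exceptional case $\tau=o(M)$. This is clear if $\sigma^2\le M$. Otherwise $\max_kb_k\ge D\sigma^2/n\ge D\tau/2>b_0$, so the maximum is $b_1$. Then
$$M=\mathcal D(\tau)\ge\tfrac14\min(b_1,N_1\tau)\ge D\tau/8.$$

The truncation multiplies each term of $p_\omega(\tau)$ by at least $(1-\varepsilon)/(1+\varepsilon)$. Deleting degree $0$ costs at most $\tau$. We also have $\min(\omega_k,\tau/\varepsilon)\le C\omega_k\tau/(\omega_k+\tau)$. Hence, for large $D$,
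$$p_{\tilde\omega}(\tau)\ge(1-3\varepsilon)M,\qquad\operatorname{tr}\tilde\Omega\le CM,\qquad h_k\tilde\omega_k\le CM.\tag{E.1}$$
The last bound uses $\omega_{k+2}\le\omega_k$ and $h_k=N_k+N_{k-2}+\cdots$.

### E.2 The Bayes risk

Let $\sigma_1^2=\max(\sigma^2,\varepsilon^2M)$ and $\mathcal B_1=\mathcal B(\tilde\omega,\sigma_1)$. Then $n\|\tilde\Omega\|\le C\sigma_1^2$. By (A.5) and (E.1), the parameter $\eta$ of Proposition 4.2 is at most $C(1/d+1/n)$. Thus
$$\mathcal B_1\ge p_{\tilde\omega}\big((\sigma_1^2+\mathcal B_1)/n\big)-o(M).$$
If the argument of $p_{\tilde\omega}$ is at least $\tau$, this gives $\mathcal B_1\ge(1-4\varepsilon)M$. Otherwise, concavity of $p_{\tilde\omega}$ and $(1+\delta)(1-3\varepsilon)\ge1$ give
$$\mathcal B_1\ge\frac{\sigma_1^2+\mathcal B_1}{\sigma_1^2+M}\,M-o(M).$$
Since $M\le C\sigma_1^2$, this rearranges to $\mathcal B_1\ge M-o(M)$. In both cases $\mathcal B_1\ge(1-4\varepsilon)M$.

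Suppose now that $\sigma<\sigma_1$. Let $Z$ have rows $\phi(x_i)^\top\tilde\Omega^{1/2}$, and put $K=ZZ^\top$. The posterior covariance at noise level $\sigma$ is
$$\tilde\Omega^{1/2}\{\mathrm{Id}-Z^\top(K+\sigma^2)^{+}Z\}\tilde\Omega^{1/2},$$
where $+$ denotes the pseudoinverse. For each positive eigenvalue $\lambda$ of $K$,
$$\frac{\lambda}{\lambda+\sigma^2}-\frac{\lambda}{\lambda+\sigma_1^2}\le\frac{\sigma_1^2}{\lambda+\sigma_1^2}.$$
Let $v_m$ be defined as in Section B.2, at noise level $\sigma_1$. The Schur complement formula for the diagonal of $(K+\sigma_1^2)^{-1}$ gives
$$\mathcal B_1-\mathcal B(\tilde\omega,\sigma)\le\|\tilde\Omega\|\,\mathbb E\operatorname{tr}\big[\sigma_1^2(K+\sigma_1^2)^{-1}\big]=n\|\tilde\Omega\|\,\mathbb E\frac1{1+v_{n-1}}.$$
Here $n\|\tilde\Omega\|\le2M/\varepsilon$, $v_{n-1}\ge v_n$ and $\mathbb Ev_n=\mathcal B_1/\sigma_1^2\ge1/(2\varepsilon^2)$. By (B.1), the right side is at most $(2M/\varepsilon)(2\varepsilon^2+\sqrt\eta)\le5\varepsilon M$. So for every $\sigma\ge0$,
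$$\mathcal B(\tilde\omega,\sigma)\ge(1-9\varepsilon)M.\tag{E.2}$$

### E.3 From the Bayes risk to the minimax risk

Under the prior, $\sum_k\|P_kf\|^2/b_k$ has mean at most $1-\varepsilon$. Its variance is at most
$$2\max_k\tilde\omega_k/b_k\le2\max\{1/d,\ 1/(\varepsilon\sqrt D)\}.$$
By Chebyshev's inequality, $\mathbb P(f\notin\mathcal F)=o(1)$. Also $\mathbb E\|f\|^4\le3(\operatorname{tr}\tilde\Omega)^2\le CM^2$.

For $\Gamma>0$ let $\mathcal F'=\{f\in\mathcal F:\|f\|^2\le\Gamma M\}$, which is closed and convex. Projecting an estimator onto $\mathcal F'$ does not increase its loss at any $f\in\mathcal F'$. At other $f$, the projected estimator has loss at most $4\max(\Gamma M,\|f\|^2)$. Therefore
$$\mathcal B(\tilde\omega,\sigma)\le\mathcal R+4\Gamma M\,\mathbb P(f\notin\mathcal F)+\frac{4\,\mathbb E\|f\|^4}{\Gamma M}.$$
Choose $\Gamma$ large, and then $D$ large, so that the last two terms total at most $\varepsilon M$. By (E.2), $\mathcal R\ge(1-\delta)M$. ∎
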